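\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The Complexity of Divide-and-Conquer Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a principal who offers success bonuses to a team of $n$ agents with complementary efforts, and who wants full effort to be the only equilibrium. The cheapest such contract is known to rank the agents and to pay each one just enough to work when its predecessors do. We determine how well this contract can be approximated. We first consider general supermodular technologies and give a polynomial-time $\mathcal{O}(n/\log n)$-approximation. This ratio is optimal: it cannot be improved with polynomially many value queries, nor, under the Exponential Time Hypothesis, by a polynomial-time algorithm that is given a circuit for the technology. For circuits, a ratio of $n^{1-\epsilon}$ is NP-hard. More generally, up to polynomial factors, an $\alpha$-approximation takes $2^{\Theta(n/\alpha)}$ queries. We then consider technologies described by an explicit table of pairwise synergies. Here no constant ratio is possible unless $\mathrm{P}=\mathrm{NP}$, and a ratio of $2^{\log^{1-\epsilon}n}$ is impossible unless NP has quasi-polynomial-time algorithms. All of the lower bounds hold when the agents have identical effort costs.
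\end{abstract}

\section{Introduction}
Many projects succeed only when several people do their part. A software release depends on both its developers and its testers, and the safety of a plant depends on every crew that maintains it. In such teams, one person's effort is worth more when the others also work. If effort is hidden and pay depends only on the joint outcome, this complementarity creates a coordination problem. Bonuses that are generous enough for someone who expects diligent colleagues may be too small for someone who does not, and the team may end up in an equilibrium in which nobody works.

\citet{winter2004} studied the cheapest way to remove these bad equilibria. The solution is to divide and conquer. One agent is offered enough to work even if everyone else shirks. A second is offered enough to work once the first does, and so on through the team. Designing the contract therefore amounts to ranking the agents. When success depends only on the number of agents who work, the best ranking is obtained by sorting their costs. When it depends on who works, the ranking becomes a combinatorial choice, and a poor choice can multiply the wage bill by a factor of order $n$.

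The algorithmic theory of team contracts has mostly allowed the principal to select her preferred equilibrium. Under that convention, the cheapest contract for full effort is given by a formula. Requiring a unique equilibrium was mentioned as a variant already by \citet{babaioff2006}, but to our knowledge the approximability of Winter's problem has remained undetermined. In this work, we determine it for general technologies with complementary efforts.

Our first result is an algorithm. It splits the team into $L$ groups, enumerates the ways of dividing a discretized budget among the groups, and tests whether each division starts a cascade that reaches every agent. It has approximation ratio $\mathcal{O}(n/L)$ and running time $2^{\mathcal{O}(L)}\mathrm{poly}(n)$. We then show that this entire trade-off is optimal for algorithms that query the technology. In particular, the best ratio achievable with polynomially many queries is $\Theta(n/\log n)$.

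Next, we show that the difficulty persists when the principal has a complete description of the technology. If it is given by a circuit, a ratio of $n^{1-\epsilon}$ is NP-hard, and the Exponential Time Hypothesis (ETH) again places the threshold at $\Theta(n/\log n)$. These bounds share one construction, in which a small group of agents can motivate the rest of the team almost for free. The main constraint on the construction is that every agent's incentives must come from the same supermodular function. The values of that function on large teams must also reveal nothing about the small group.

Finally, we turn to technologies in which all complementarities are between pairs. Influence is then symmetric, and an agent's required bonus changes only gradually as colleagues join. Nevertheless, we show that the problem is as hard to approximate as Label Cover, up to a polynomial change in the gap. For this special class our bounds do not match.

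\subsection{Related Work}
Our model is that of \citet{winter2004}, with a technology that may distinguish among agents. Divide-and-conquer contracts also appear in the work of \citet{segal2003} on contracting with externalities. The characterization by rankings in Proposition~\ref{prop:ranking} is the argument of these papers, and we include it for completeness. \citet{halac2020} study the ranking of heterogeneous investors, and \citet{halac2021} allow private, randomized offers. We consider public offers throughout.

The closest ranking problem in this literature is that of \citet{bernstein2012}. There, externalities enter payoffs additively, and choosing a ranking is a weighted feedback arc set problem. With symmetric externalities, all rankings in that model cost the same. In Winter's model a bonus is inversely proportional to the agent's marginal contribution, and we find that even the symmetric pairwise case is hard.

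Our work also relates to the computational study of team contracts \citep{babaioff2006,dutting2023}. For supermodular technologies, \citet{deocampo2024} prove hardness of maximizing the principal's profit. The difficulty there is to choose which agents to motivate, given favorable equilibrium selection. In our problem the team is fixed, and the difficulty comes entirely from excluding the other equilibria.

Cascades are also central to target set selection, for which \citet{chen2009} proves hardness within $2^{\log^{1-\epsilon}n}$. Our pairwise reduction follows the same broad plan: a verifier for Label Cover releases the whole network once it accepts. Thresholds in our setting can be lowered continuously by paying more, which requires a different soundness argument.

Several other techniques come from elsewhere. Partitioning an instance to gain a logarithmic factor is a standard device in approximation algorithms \citep{halldorsson2000}. Hiding a random set inside a set function is standard in oracle lower bounds \citep{svitkina2011}. The idea of encoding witnesses by dispersers to obtain polynomial hardness for monotone minimization problems is due to \citet{umans1999}. We use it with the extractors of \citet{guv2009} and \citet{zuckerman2007}.

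\section{The Model}
There is one principal and a set $N$ of $n$ agents. Each agent either works, at a cost $c_i>0$, or shirks, at no cost. If $S$ is the set of agents who work, the project succeeds with probability $f(S)$. We call $f:2^N\to[0,1]$ the \emph{technology}. For $i\notin S$, we write
\[
\Delta_i(S):=f(S\cup\{i\})-f(S).
\]
We make the following assumption throughout the paper.

\begin{assumption}\label{ass:super}
For every agent $i$ and all $S\subseteq T\subseteq N\setminus\{i\}$, we have $0<\Delta_i(S)\le\Delta_i(T)$.
\end{assumption}

That is, $f$ is strictly increasing and supermodular. The principal observes only the outcome. She publicly promises each agent $i$ a bonus $b_i\ge0$ in the event of success, and the agents then act simultaneously. Agent $i$'s expected utility is $b_if(S)-c_i$ if $i\in S$, and $b_if(S)$ otherwise. All logarithms are in base two.

\subsection{Unique Implementation}
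We say that $b$ \emph{uniquely implements} full effort if $N$ is the only pure Nash equilibrium. If the other workers form the set $S$, agent $i$ is indifferent between its actions when its bonus is
\[
p_i(S):=\frac{c_i}{\Delta_i(S)}.
\]
We call this the \emph{price} of $i$ after $S$. By Assumption~\ref{ass:super}, prices weakly decrease as $S$ grows.

A \emph{ranking} $\sigma$ is a linear order of the agents. We denote the set of agents preceding $i$ by $P_i^\sigma$, and define the cost of $\sigma$ as
\[
C(\sigma):=\sum_{i\in N}p_i(P_i^\sigma).
\]

\begin{proposition}\label{prop:ranking}
The infimum of $\sum_ib_i$ over all $b$ that uniquely implement full effort is $\min_\sigma C(\sigma)$.
\end{proposition}

This proof and the other omitted proofs are given in the appendix.

\subsection{The Principal's Problem}
When everyone works, the principal's expected payment is $f(N)\sum_ib_i$. Her problem is therefore to find a ranking that attains
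\[
\OPT:=\min_\sigma C(\sigma).
\]
An \emph{$\alpha$-approximation} is a ranking of cost at most $\alpha\OPT$. For comparison, making full effort just one of the equilibria requires exactly the bonuses $p_i(N\setminus\{i\})$.

We consider three ways of presenting the technology. A \emph{value oracle} returns $f(S)$ for a queried set $S$. A \emph{circuit representation} consists of an integer $Z$ and a Boolean circuit that computes the integer $Zf(S)$. Finally, a \emph{pairwise technology} is given by rational numbers $a_i>0$ and $w_{ij}=w_{ji}\ge0$, with
\begin{equation}\label{eq:pairwise}
f(S)=\frac1Z\Bigl(\sum_{i\in S}a_i+\sum_{\{i,j\}\subseteq S}w_{ij}\Bigr),
\end{equation}
where $Z$ is chosen so that $f(N)=1$.

\begin{example}
Let $a_i=1$ and $c_i=1/Z$ for every $i$. Let $w_{1j}=n$ for every $j\ne1$, and let all other synergies be zero. Ranking agent $1$ first costs $1+(n-1)/(n+1)<2$, whereas ranking it last costs more than $n-1$. The agents have the same costs and the same productivity when working alone, yet the two wage bills differ by a factor of order $n$.
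\end{example}

\section{General Technologies}
We begin with the algorithm. We say that a bonus vector $b$ \emph{supports} a ranking $\sigma$ if $b_i\ge p_i(P_i^\sigma)$ for every $i$. The \emph{cascade} of $b$ starts from $S=\emptyset$ and, for as long as possible, adds an agent $i\notin S$ with $b_i\ge p_i(S)$. It uses $\mathcal{O}(n^2)$ value queries. The \emph{greedy ranking} is obtained by always adding an agent whose current price is smallest.

\begin{lemma}\label{lem:cascade}
If $b$ supports some ranking, then its cascade reaches $N$, and the order of the additions is a ranking of cost at most $\sum_ib_i$. Moreover, the greedy ranking costs at most $n\OPT$.
\end{lemma}

\begin{proof}
Fix a ranking $\sigma$ and a set $S\ne N$. Let $i$ be the first agent of $\sigma$ outside $S$. Then $P_i^\sigma\subseteq S$, and hence $p_i(S)\le p_i(P_i^\sigma)$. If $b$ supports $\sigma$, this shows that the cascade cannot stop at $S$. Each agent is added at a price no larger than its bonus, which gives the cost bound. Taking $\sigma$ to be optimal shows that every price paid by the greedy ranking is at most $\OPT$.
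\end{proof}

It is thus enough to guess upper bounds on the optimal bonuses. Algorithm~\ref{alg:main} keeps the number of guesses small by using one bound for each group of agents.

\begin{algorithm}[t]
\KwIn{The costs, a value oracle for $f$, and an integer $1\le L\le n$}
Compute the cost $G_0$ of the greedy ranking\;
Partition $N$ into nonempty groups $N_1,\dots,N_L$ of size at most $\lceil n/L\rceil$\;
\For{$G\in\{G_0/2^j:0\le j\le\lceil\log n\rceil\}$}{
\For{each $z\in\mathbb{Z}_{\ge0}^L$ with $\sum_gz_g\le2L$}{
Set $b_i=z_gG/L$ for every $g$ and every $i\in N_g$\;
Run the cascade of $b$, and record the resulting ranking if it reaches $N$\;
}
}
\KwOut{The cheapest recorded ranking}
\caption{Approximating the optimal ranking}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} returns a $4\lceil n/L\rceil$-approximation using $8^L\mathrm{poly}(n)$ value queries and arithmetic operations. In particular, $L=\lceil\log n\rceil$ gives an $\mathcal{O}(n/\log n)$-approximation in polynomial time.
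\end{theorem}

\begin{proof}
There are $\binom{3L}{L}\le8^L$ choices of $z$, which gives the running time. By Lemma~\ref{lem:cascade}, $\OPT\le G_0\le n\OPT$. Hence one of the values of $G$ satisfies $\OPT\le G<2\OPT$. Fix that value and an optimal ranking $\sigma$, and let
\[
q_g:=\max_{i\in N_g}p_i(P_i^\sigma),\qquad z_g:=\lceil Lq_g/G\rceil .
\]
Since $\sum_gq_g\le\OPT\le G$, we have $\sum_gz_g\le2L$, so the algorithm tries this vector. The corresponding $b$ supports $\sigma$. By Lemma~\ref{lem:cascade}, the algorithm records a ranking of cost at most
\[
\sum_ib_i\le\Bigl\lceil\frac nL\Bigr\rceil\frac GL\sum_gz_g\le4\Bigl\lceil\frac nL\Bigr\rceil\OPT .\qedhere
\]
\end{proof}

\subsection{A Matching Query Lower Bound}
We next describe the construction behind our lower bounds for general technologies. Let $n$ be even and let $1\le\ell<n/2$. Consider a family of nonempty subsets of $N$, called \emph{keys}, each of size at most $\ell$. The family may be empty and may contain repetitions. Let $K(S)$ be the number of keys contained in $S$, counted with multiplicity. Let $B\ge1$ be an integer such that $K(S)\le B$ whenever $|S|\le n/2$. Define
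\begin{equation}\label{eq:H}
H(S):=\begin{cases}
|S|\,K(S)&|S|\le n/2,\\
nB\,(|S|-n/2)^2&|S|>n/2,
\end{cases}
\end{equation}
and set
\begin{equation}\label{eq:keytech}
Z:=n+nH(N),\qquad f(S):=\frac{|S|+nH(S)}{Z},\qquad c_i:=\frac1Z .
\end{equation}
The first branch of \eqref{eq:H} makes all remaining agents cheap once a key is working. The second branch depends only on the size of the team, and so conceals the keys.

\begin{lemma}\label{lem:keys}
The technology \eqref{eq:keytech} satisfies Assumption~\ref{ass:super}. Moreover:
\begin{enumerate}
\item If there is at least one key, then $\OPT<\ell+1$.
\item If the first $n/2$ agents of $\sigma$ contain no key, then $C(\sigma)\ge n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S+i$ for $S\cup\{i\}$. To show that $H$ is supermodular, it suffices to verify
\begin{equation}\label{eq:square}
H(S+i+j)+H(S)\ge H(S+i)+H(S+j)
\end{equation}
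for distinct $i,j\notin S$. We distinguish four cases.

Suppose $|S|\le n/2-2$. All four terms then come from the first branch. The marginal contribution of $i$ to the function $T\mapsto|T|K(T)$ is
\[
K(T+i)+|T|\bigl(K(T+i)-K(T)\bigr).
\]
The difference in parentheses counts the keys inside $T+i$ that contain $i$, so it is nonnegative and nondecreasing in $T$. The whole expression is therefore nondecreasing in $T$, and \eqref{eq:square} holds.

If $|S|=n/2-1$, the first term of \eqref{eq:square} is $nB$, and each term on the right is at most $nB/2$. If $|S|=n/2$, the first term is $4nB$ and the right side is $2nB$. If $|S|>n/2$, the inequality follows from convexity of the square.

Since $H(\{i\})\ge0=H(\emptyset)$, supermodularity also implies that $H$ is nondecreasing. Thus Assumption~\ref{ass:super} holds, and
\[
p_i(S)=\frac1{1+n\bigl(H(S+i)-H(S)\bigr)}\le1 .
\]

For the first claim, let $A$ be a key. Since $|A|<n/2$, every $i\notin A$ has $H(A+i)-H(A)\ge K(A)\ge1$. In a ranking that begins with $A$, the members of $A$ therefore cost at most $\ell$ in total, and every other agent costs at most $1/(n+1)$. For the second claim, $H$ vanishes on all subsets of the first $n/2$ agents, so each of these agents has price one.
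\end{proof}

\begin{theorem}\label{thm:query}
Let $n$ be even and $1\le\ell<n/2$. For every randomized algorithm that makes at most $Q$ value queries, there is an instance with identical costs on which, with probability at least $1-(Q+1)2^{-\ell}$, the algorithm returns a ranking of cost greater than
\[
\frac{n}{2(\ell+1)}\,\OPT .
\]
\end{theorem}

\begin{proof}
Take $B=1$. Let $f_0$ be the technology \eqref{eq:keytech} with no keys, and let $f_A$ be the technology with the single key $A$, a uniformly random set of $\ell$ agents. These instances have the same $Z$ and the same costs. The two technologies differ on $S$ only if $|S|\le n/2$ and $A\subseteq S$.

Fix the algorithm's random choices and run it on $f_0$. Consider its queries of size at most $n/2$, together with the set of the first $n/2$ agents in its output. There are at most $Q+1$ such sets, and they do not depend on $A$. Each contains $A$ with probability at most $\binom{n/2}{\ell}/\binom n\ell\le2^{-\ell}$.

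If none of them contains $A$, the algorithm behaves identically on $f_A$. By Lemma~\ref{lem:keys}, its output then costs at least $n/2$, whereas $\OPT<\ell+1$. Averaging over the algorithm's random choices and then fixing $A$ completes the proof.
\end{proof}

For $1\le\alpha\le n/4$, the choice $\ell=\lfloor n/(2\alpha)\rfloor-1$ shows that finding an $\alpha$-approximation with probability $1/2$ requires at least $2^{n/(2\alpha)-3}-1$ queries. Conversely, $2^{\mathcal{O}(n/\alpha)}\mathrm{poly}(n)$ queries suffice: use Theorem~\ref{thm:alg} with $L=\lceil8n/\alpha\rceil$ when $\alpha\ge8$, and query every set otherwise. In particular, no algorithm with polynomially many queries has ratio $o(n/\log n)$.

\begin{remark}
Demand queries do not change this threshold. Maximizing $f(S)$ minus an additive price is a submodular minimization problem, so a demand query can be answered with polynomially many value queries \citep{schrijver2000}.
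\end{remark}

\subsection{Hardness When the Technology Is Known}
We now replace the hidden key by the satisfying assignments of a formula. Recall that ETH asserts that, for some $\lambda>0$, 3-SAT on $m$ variables cannot be solved in time $\mathcal{O}(2^{\lambda m})$ \citep{ip2001}.

\begin{theorem}\label{thm:circuit}
Consider instances with identical costs in which the technology satisfies Assumption~\ref{ass:super} and is given by a circuit.
\begin{enumerate}
\item For every $\epsilon\in(0,1)$, finding an $n^{1-\epsilon}$-approximation is NP-hard.
\item Under ETH, no polynomial-time algorithm has approximation ratio $o(n/\log n)$.
\end{enumerate}
\end{theorem}

The reduction must evaluate the technology without solving the formula. We therefore need an encoding of assignments by small keys such that any half of the team contains only a few encodings, and these can be listed efficiently.

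A map $E:\{0,1\}^m\times[D]\to\{0,1\}^r$ is a \emph{$(k,1/4)$-extractor} if the following holds. Whenever $X$ has min-entropy at least $k$ and $Y$ is independent and uniform on $[D]$, the law of $E(X,Y)$ is within total variation distance $1/4$ of uniform. Discarding output bits preserves this property. We use the following special cases of known constructions.

\begin{fact}\label{fact:ext}
For all sufficiently large $m$, there is a $(k,1/4)$-extractor with output length $r=k/2$, computable in time polynomial in $m$, in each of the following cases:
\begin{enumerate}
\item $k\le m$ is a positive even integer and $D\le m^{c_0}$, where $c_0$ is an absolute constant \citep{guv2009};
\item $k=2\lceil\delta m/2\rceil$ for a fixed $\delta\in(0,1/2)$, and $D=\mathcal{O}_\delta(m)$ \citep{zuckerman2007}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Let $\varphi$ be a 3-CNF formula on $m$ variables, and let $E$ be an extractor from Fact~\ref{fact:ext}. Identify the agents with $\{0,1\}^{k/2}$, so that $2^k=n^2$. For $y\in\{0,1\}^m$, let $\Gamma(y):=\{E(y,s):s\in[D]\}$. We first observe that
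\begin{equation}\label{eq:few}
|\{y:\Gamma(y)\subseteq S\}|<n^2\qquad\text{whenever }|S|\le n/2 .
\end{equation}
Otherwise, the uniform distribution on these strings would have min-entropy at least $k$. The extractor's output would then lie in $S$ with probability one, while a uniform output does so with probability at most $1/2$.

Split the $m$ coordinates into $J=\lceil m/k\rceil$ blocks of length at most $k$. For an assignment $x$, let $x^{(j)}$ agree with $x$ on the first $j$ blocks and be zero elsewhere. Define
\[
A_x:=\bigcup_{j=1}^J\Gamma(x^{(j)}).
\]
The keys are the sets $A_x$, one for each assignment $x$ that satisfies $\varphi$. Each has size at most $\ell:=DJ$. Since $\Gamma(x)\subseteq A_x$, inequality \eqref{eq:few} allows us to take $B=n^2$.

We next show how to compute $K(S)$ for $|S|\le n/2$. Start with the list containing only the zero string. At stage $j$, fill in block $j$ of each listed string in every possible way, and keep the resulting strings $y$ with $\Gamma(y)\subseteq S$. By \eqref{eq:few}, each list has fewer than $n^2$ members, so each stage examines at most $n^4$ strings. The last list is exactly $\{x:A_x\subseteq S\}$, and $K(S)$ is the number of its members that satisfy $\varphi$. For larger sets, \eqref{eq:H} does not involve $K$. Consequently, a circuit for \eqref{eq:keytech} can be constructed in time $n^{\mathcal{O}(1)}\mathrm{poly}(m)$, where the exponent of $n$ is an absolute constant.

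In both cases below, $\ell<n/2$ for large $m$. By Lemma~\ref{lem:keys}, $\OPT<\ell+1$ if $\varphi$ is satisfiable, and $\OPT\ge n/2$ otherwise. An algorithm with ratio at most $n/(2(\ell+1))$ therefore decides satisfiability.

For the first part, fix $c>(c_0+1)/\epsilon$ and use the first extractor with $k=2\lceil c\log m\rceil$. Then $m^c\le n\le2m^c$, so the reduction takes polynomial time. Moreover, $\ell\le m^{c_0+1}=o(n^\epsilon)$, and hence $n^{1-\epsilon}\le n/(2(\ell+1))$ for large $m$.

For the second part, suppose an algorithm has ratio $o(n/\log n)$ and runs in time $\mathcal{O}(s^a)$ on inputs of size $s$, where $a\ge1$. Fix $\delta$ and use the second extractor. Then $n=\Theta(2^{\delta m/2})$ and $J=\mathcal{O}(1/\delta)$, so $\ell=\mathcal{O}_\delta(m)=\mathcal{O}_\delta(\log n)$. For large $m$, the algorithm's ratio is below $n/(2(\ell+1))$. We can thus decide $\varphi$ in time $2^{\mathcal{O}(a\delta m)}\mathrm{poly}(m)$, with an absolute constant in the exponent. Since $\delta$ can be arbitrarily small, this contradicts ETH.
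\end{proof}

\section{Pairwise Technologies}
The technologies above involve synergies among many agents at once. We now consider the pairwise form \eqref{eq:pairwise}, for which
\[
p_i(S)=\frac{Zc_i}{a_i+\sum_{j\in S}w_{ij}} .
\]
If each agent interacts with only a few others, it is enough to keep track of one predecessor per agent.

\begin{proposition}\label{prop:degree}
Suppose the technology is pairwise and each agent has a positive synergy with at most $d$ others, where $d\ge1$. Then a $d$-approximation can be found in polynomial time.
\end{proposition}

Without this restriction, the problem is again hard.

\begin{theorem}\label{thm:pairwise}
For pairwise technologies with identical costs, it is NP-hard to achieve any constant approximation ratio. Moreover, for every $\epsilon\in(0,1)$, no polynomial-time algorithm achieves ratio $2^{\log^{1-\epsilon}n}$ unless every problem in NP can be solved in quasi-polynomial time.
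\end{theorem}

The proof has two steps. The first shows that symmetric synergies can simulate one-way influence. A \emph{directed instance} consists of $\nu$ nodes, base weights $a_i>0$, and arc weights $w_{j\to i}\ge0$ for $j\ne i$. The price of node $i$ after a set $S$ is
\[
\frac1{a_i+\sum_{j\in S}w_{j\to i}} .
\]
We write $\OPT_{\mathrm{dir}}$ for the least total price of a ranking of the nodes.

\begin{lemma}\label{lem:sym}
Suppose all base weights and nonzero arc weights of a directed instance are rational and lie in $[1/W,W]$, where $W$ is an integer. In time polynomial in $W$ and the size of the instance, we can construct a pairwise instance with identical costs and $\mathcal{O}(\nu^3W^2)$ agents such that
\[
\OPT_{\mathrm{dir}}\le\OPT\le\OPT_{\mathrm{dir}}+1 .
\]
\end{lemma}

\noindent\textbf{\textit{Proof sketch:}}
Replace each node by a leader and many followers, who become almost free once their leader works. Divide each outgoing arc equally among the followers. Together they give the receiving leader the arc's full weight, while each of them receives almost nothing in return. The parameters are given in the appendix. $\square$

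\medskip
The second step is a reduction from Label Cover. An instance of this problem consists of a biregular bipartite graph $(U,V,\mathcal{E})$, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_e:\Sigma_U\to\Sigma_V$ for each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ sends the label of $u$ to the label of $v$. The \emph{value} of the instance is the largest fraction of edges that a labeling satisfies. We use the following consequence of the PCP theorem \citep{almss1998} and parallel repetition \citep{raz1998}.

\begin{fact}\label{fact:lc}
For every constant $\delta\in(0,1)$, it is NP-hard to distinguish instances of value one from instances of value at most $\delta$. For every $\epsilon\in(0,1)$, the same task with $\delta=2^{-\log^{1-\epsilon}s}$ has no polynomial-time algorithm unless every problem in NP can be solved in quasi-polynomial time. Here $s$ is the size of the instance, including its alphabets.
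\end{fact}

Given such an instance, let $D$ be the degree of the vertices in $V$. We create the following nodes:
\begin{itemize}
\item a \emph{label node} $(u,x)$ for each $u\in U$ and $x\in\Sigma_U$;
\item an \emph{edge node} $(e,y)$ for each $e\in\mathcal{E}$ and $y\in\Sigma_V$;
\item a \emph{test node} $(v,y)$ for each $v\in V$ and $y\in\Sigma_V$;
\item a \emph{report node} $r_v$ for each $v\in V$;
\item one \emph{collector} $z$.
\end{itemize}
Let $\nu\ge5$ be the number of nodes, and put $\eta:=\nu^{-5}$. Label nodes have base weight $|U|$, and all other nodes have base weight $\eta$. The arcs are as follows.
\begin{center}
\begin{tabular}{llc}
\hline
Arc & Condition & Weight\\
\hline
$(u,x)\to(e,y)$ & $u$ is an endpoint of $e$, and $\pi_e(x)=y$ & $\nu$\\
$(e,y)\to(v,y)$ & $v$ is an endpoint of $e$ & $|V|/D$\\
$(v,y)\to r_v$ & & $\nu$\\
$r_v\to z$ & & $1/|V|$\\
$z\to i$ & $i$ is any other node & $\nu$\\
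\hline
\end{tabular}
\end{center}
Every node becomes cheap after the collector. The collector is cheap only after many reports, and each report requires a test. A test is cheap only when the label nodes already ranked agree with it on many edges.

\begin{lemma}\label{lem:lc}
If the Label Cover instance has value one, then $\OPT_{\mathrm{dir}}\le4$. If $\OPT_{\mathrm{dir}}\le R$ for some $1\le R\le\nu$, then its value is at least $1/(256R^7)$.
\end{lemma}

\begin{proof}
Suppose the labels $(x_u)_{u\in U}$ and $(y_v)_{v\in V}$ satisfy every edge. Rank the nodes $(u,x_u)$ first, then the nodes $(e,y_v)$ for $e=(u,v)$, then the nodes $(v,y_v)$, then all reports, then $z$, and then everything else. The initial label nodes cost one in total. Each chosen test has incoming weight $|V|$, so these tests cost at most one in total. The collector costs at most one. Every other node receives an arc of weight $\nu$ from a predecessor, so these nodes also cost at most one in total. This proves the first claim.

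Now fix a ranking of cost at most $R$, and let $P$ be the set of nodes that precede $z$. Define
\[
L_u:=\{x:(u,x)\in P\},\qquad V':=\{v:r_v\in P\},\qquad\gamma:=|V'|/|V| .
\]
Each label node in $P$ costs $1/|U|$, and the collector costs $1/(\eta+\gamma)$. Hence
\begin{equation}\label{eq:lists}
\frac1{|U|}\sum_u|L_u|\le R,\qquad\gamma\ge\frac1R-\eta\ge\frac1{2R}.
\end{equation}
An edge node or report node with no earlier in-neighbor would cost $1/\eta>R$. Thus each edge node in $P$ has an earlier label node as an in-neighbor, and for each $v\in V'$ we can choose a test node $(v,y_v)\in P$.

Call an edge $e=(u,v)$ \emph{covered} if $v\in V'$ and $\pi_e(x)=y_v$ for some $x\in L_u$. Let $q_v$ be the fraction of edges at $v$ that are covered, and let $q$ be the fraction of all edges that are covered. If an edge node $(e,y_v)$ with $e=(u,v)$ precedes $(v,y_v)$, then $e$ is covered. The price of $(v,y_v)$ is therefore at least
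\[
\frac1{\eta+|V|q_v}\ge\frac1{|V|(\eta+q_v)} .
\]
By the Cauchy--Schwarz inequality and regularity,
\[
\gamma^2\le\Bigl(\frac1{|V|}\sum_{v\in V'}\frac1{\eta+q_v}\Bigr)\Bigl(\frac1{|V|}\sum_{v\in V'}(\eta+q_v)\Bigr)\le R(\eta+q).
\]
Using \eqref{eq:lists} and $\eta\le1/(8R^3)$, we obtain $q\ge1/(8R^3)$.

By \eqref{eq:lists} and regularity, at most a $1/(16R^3)$ fraction of the edges have an endpoint $u$ with $|L_u|>16R^4$. Hence at least a $1/(16R^3)$ fraction of the edges are covered and have $|L_u|\le16R^4$. Give each $v\in V'$ the label $y_v$, give each $u$ with $L_u\ne\emptyset$ a uniformly random label from $L_u$, and label the remaining vertices arbitrarily. Each of these edges is satisfied with probability at least $1/(16R^4)$. The expected fraction of satisfied edges is at least $1/(256R^7)$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
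Apply Lemma~\ref{lem:sym} with $W=\nu^5$ to the directed instance above. The reduction takes polynomial time, and the number $n$ of agents is polynomial in $s$. If the Label Cover instance has value one, then $\OPT\le5$.

Suppose instead that its value is at most $\delta\le1/512$, and put $R:=(512\delta)^{-1/7}\ge1$. Any single edge can be satisfied, so $\delta\ge1/|\mathcal{E}|\ge1/\nu$, and hence $R\le\nu$. Since $1/(256R^7)=2\delta$, Lemma~\ref{lem:lc} gives $\OPT\ge\OPT_{\mathrm{dir}}>R$.

An algorithm with ratio $R/5$ thus distinguishes the two cases. Taking $\delta$ to be a sufficiently small constant proves the first claim. For the second, use Fact~\ref{fact:lc} with $\epsilon/2$ in place of $\epsilon$. Then $R/5=2^{\Omega(\log^{1-\epsilon/2}s)}$, which exceeds $2^{\log^{1-\epsilon}n}$ for large $s$.
\end{proof}

\section{Conclusion}
We studied the problem of finding the cheapest public bonuses that make full effort the only equilibrium of a team with complementary efforts. For general technologies, the best approximation ratio is $\Theta(n/\log n)$. This holds unconditionally for polynomially many value queries, and under ETH for polynomial time with a circuit representation. Ruling out bad equilibria therefore turns a problem with a closed-form solution into one that admits only a logarithmic improvement over the greedy guarantee.

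For pairwise technologies, a gap remains between the lower bound of Theorem~\ref{thm:pairwise} and the upper bound of Theorem~\ref{thm:alg}. We do not know whether this class admits a ratio of $n^{1-\epsilon}$ for some $\epsilon>0$.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Proposition~\ref{prop:ranking}}
Fix a ranking $\sigma$ and $\epsilon>0$, and let $b_i=p_i(P_i^\sigma)+\epsilon$. By Assumption~\ref{ass:super}, each agent strictly prefers to work whenever its predecessors do, whatever the others choose. Iterated elimination of strictly dominated actions therefore leaves only full effort. Hence the infimum is at most $C(\sigma)$.

Conversely, suppose $b$ uniquely implements full effort. We construct agents $i_1,\dots,i_n$ such that, with $S_t=\{i_1,\dots,i_t\}$, we have $b_{i_t}>p_{i_t}(S_{t-1})$ for every $t$. Suppose $S_t\ne N$ has been constructed, starting from $S_0=\emptyset$. For each $s\le t$,
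\[
b_{i_s}>p_{i_s}(S_{s-1})\ge p_{i_s}(S_t\setminus\{i_s\}),
\]
so no member of $S_t$ gains by shirking when the set of workers is $S_t$. Since $S_t$ is not an equilibrium, some agent outside it strictly gains by working, and we take that agent as $i_{t+1}$. The resulting ranking costs less than $\sum_ib_i$.

\subsection{Proof of Proposition~\ref{prop:degree}}
Form a directed graph on the agents and an additional root. The arc from the root to $i$ has length $Zc_i/a_i$. Whenever $w_{ij}>0$, the arc from $j$ to $i$ has length $Zc_i/(a_i+w_{ij})$. Compute a shortest spanning arborescence directed away from the root \citep{edmonds1967}, and rank the agents so that parents precede their children. Each agent's price is at most the length of its incoming arc. The ranking therefore costs at most the length of the arborescence.

It remains to show that some arborescence has length at most $d\OPT$. Fix an optimal ranking. If agent $i$ has no predecessor with positive synergy, make the root its parent; the length of this arc equals its price. Otherwise, let its parent be a predecessor $j$ with the largest $w_{ij}$. The price of $i$ is then at least
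\[
\frac{Zc_i}{a_i+dw_{ij}}\ge\frac1d\cdot\frac{Zc_i}{a_i+w_{ij}} .
\]
Every parent is the root or an earlier agent, so these arcs form an arborescence. Summing over the agents completes the proof.

\subsection{Proof of Lemma~\ref{lem:sym}}
Let $M:=2\nu^2W^2$. For each node $i$, create a leader with base weight $a_i$ and $M$ followers with base weight $1/(2\nu W)$. Each follower has synergy $\nu M$ with its own leader. For $i\ne j$, each follower of $j$ has synergy $w_{j\to i}/M$ with the leader of $i$. All other synergies are zero. Every agent has cost $1/Z$, so its price is the reciprocal of the sum of its base weight and its synergies with its predecessors. There are $\nu(M+1)$ agents.

For the upper bound, take an optimal ranking of the nodes, and replace each node by its leader followed by its followers. Each leader has the same price as its node. Each of the $\nu M$ followers has price at most $1/(\nu M)$. Hence $\OPT\le\OPT_{\mathrm{dir}}+1$.

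For the lower bound, fix any ranking of the agents. Suppose first that some follower precedes its own leader. Its base weight and its synergies with its predecessors sum to at most
\[
\frac1{2\nu W}+\frac{\nu W}{M}=\frac1{\nu W},
\]
so its price is at least $\nu W$. Every node has price at most $W$, and thus $\nu W\ge\OPT_{\mathrm{dir}}$.

Suppose instead that every leader precedes all of its followers, and rank the nodes in the order of their leaders. The leader of $i$ receives no synergy from its own followers. From the followers of $j\ne i$ it receives at most $w_{j\to i}$ in total, and it receives nothing from them unless $j$ precedes $i$. Each leader's price is therefore at least the price of its node. In both cases the ranking costs at least $\OPT_{\mathrm{dir}}$.

\end{document}
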